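\documentclass[11pt,tbtags,reqno]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ta}{\theta}
\newcommand{\cd}{\circledast}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}

\begin{document}

\title[Evaluation of Jack superpolynomials]{A short proof of the evaluation formulas for Jack superpolynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the two evaluation formulas of Desrosiers, Lapointe and Mathieu for the Jack superpolynomials. The leading coefficient of a Jack superpolynomial with respect to the commuting variables is shown to be a product of linear forms in the anticommuting ones. Each evaluation then reduces to a Vandermonde determinant times the evaluation of an ordinary Jack polynomial. The proof uses no Pieri rule, no skew polynomials and no non-symmetric Jack polynomials.
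\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Jack superpolynomials are symmetric polynomials in commuting and anticommuting variables. They arose in \cite{DLM03} as eigenfunctions of the supersymmetric Calogero-Moser-Sutherland model, and were later characterized by triangularity and orthogonality \cite{DLM07}. In \cite{DLM}, Desrosiers, Lapointe and Mathieu found two extensions to superspace of Stanley's product formula for $P_\la(1,\ldots,1)$. The purpose of this article is to obtain both by a short direct computation. We begin with the notation needed to state them.

\subsection{Superpartitions}
Our conventions for partitions are those of \cite{Mac}. The arm-length and the leg-length of a cell $s=(i,j)$ of $\la$ are $a_\la(s)=\la_i-j$ and $l_\la(s)=\la'_j-i$. We write $\leq$ for the dominance order and $\delta_m$ for the staircase $(m-1,\ldots,1,0)$.

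\begin{definition}
A superpartition of degree $(n|m)$ is a pair of partitions $\La=(\La^\cd,\La^*)$, with $\La^*\subseteq\La^\cd$ and $|\La^*|=n$, such that $\La^\cd/\La^*$ consists of $m$ cells, no two of them in the same row or column. Its length $\ell(\La)$ is that of $\La^\cd$.
\end{definition}

The cells of $\La^*$ are called squares and those of $\La^\cd/\La^*$ circles. A row or column is fermionic if it contains a circle. We let $\B\La$ be the set obtained from $\La^*$ by deleting the squares whose row and column are both fermionic. We write $\Om\leq\La$ when $\Om^*\leq\La^*$ and $\Om^\cd\leq\La^\cd$.

One also writes $\La=(\La^a;\La^s)=(\La_1,\ldots,\La_m;\La_{m+1},\ldots)$, where $\La_1>\cdots>\La_m\geq0$ count the squares in the fermionic rows and $\La^s$ is the partition formed by the other rows. The parts of $\La^a$ being distinct, we have $\delta_m\subseteq\La^*$ and $\delta_{m+1}\subseteq\La^\cd$.

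\subsection{Jack superpolynomials}
Let $x_1,\ldots,x_N$ be commuting variables and $\ta_1,\ldots,\ta_N$ anticommuting ones. Let $\R_N$ be the space of polynomials in these variables, over $\mathbb Q(\alpha)$, that are invariant under all permutations of the pairs $(x_i,\ta_i)$. The degree in $\ta$ is called the fermionic degree. A basis of $\R_N$ is formed by the $m_\La$ with $\ell(\La)\leq N$, where $m_\La$ is the sum of the distinct images of $\ta_1\cdots\ta_m\,x_1^{\La_1}\cdots x_N^{\La_N}$ under these permutations.

In infinitely many variables, another basis is given by the products $p_\La=\tilde p_{\La_1}\cdots\tilde p_{\La_m}\,p_{\La^s}$, where $\tilde p_k=\sum_i\ta_ix_i^k$ and $p_{\La^s}$ is an ordinary power sum. The scalar product is
\begin{equation}
\LL p_\La\,|\,p_\Om\RR=\alpha^{\ell(\La)}z_{\La^s}\,\delta_{\La\Om},
\end{equation}
with $z_\la$ as in \cite{Mac}. (We omit the customary overall sign $(-1)^{\binom m2}$.)

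\begin{definition}
The Jack superpolynomials are the pairwise orthogonal functions of the form
\begin{equation}\label{tri}
P_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}(\alpha)\,m_\Om .
\end{equation}
\end{definition}

Those with $\ell(\La)\leq N$ restrict to a basis of $\R_N$. For $m=0$ they are the Jack polynomials $P_\la$.

\subsection{Main results}
Let $f\in\R_N$ have fermionic degree $m\leq N$. The coefficient $f_{1,\ldots,m}(x)$ of $\ta_1\cdots\ta_m$ in $f$ is antisymmetric in $x_1,\ldots,x_m$, hence divisible by $V_m=\prod_{1\leq i<j\leq m}(x_i-x_j)$. The evaluation of $f$ is
\begin{equation}
E_{N,m}(f)=\bigl(f_{1,\ldots,m}/V_m\bigr)(1^N),\qquad 1^N=(1,\ldots,1).
\end{equation}
For a cell $s=(i,j)$ and a set of cells $S$, put
\begin{equation}
c(s)=\alpha(j-1)-(i-1),\qquad [X]_S=\prod_{s\in S}\bigl(X+c(s)\bigr).
\end{equation}
Finally, put
\begin{equation}
h_\La(s)=l_{\La^*}(s)+1+\alpha\,a_{\La^\cd}(s),\qquad v_\La=\prod_{s\in\B\La}h_\La(s).
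\end{equation}
For an ordinary partition, $v_\la=\prod_{s\in\la}(l_\la(s)+1+\alpha a_\la(s))$. The two main theorems of \cite{DLM} read as follows.

\begin{theorem}\label{T1}
If $\La$ has degree $(n|m)$ and $\ell(\La)\leq N$, then
\begin{equation}
E_{N,m}(P_\La)=\frac{[N]_{\La^\cd/\delta_{m+1}}}{v_\La}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
If moreover $m>0$, then $F_\La=(-1)^{m-1}\bigl[\partial_{\ta_N}P_\La\bigr]_{x_N=0}$ satisfies
\begin{equation}
E_{N-1,m-1}(F_\La)=\frac{[N-1]_{\La^*/\delta_m}}{v_\La}.
\end{equation}
\end{theorem}

In \cite{DLM}, the numerators are found by a double induction. It rests on skew Jack superpolynomials and on the support of a Pieri rule, which is derived from a Pieri rule for non-symmetric Jack polynomials. The denominators come from two further recursions on columns. Gonz\'alez and Lapointe \cite{GL} proved the Macdonald analogues with the same column recursions, obtaining the Pieri support from interpolation polynomials.

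The quantity in Theorem~\ref{T1} had been computed earlier, in a different form, by Dunkl \cite{Du} and by Forrester, McAnally and Nikoyalevsky \cite{FMN}. From these two works we borrow an idea that goes back to the shift operators of Opdam \cite{Op}: replace the division by $V_m$ by an operator of order $\binom m2$, and fix the resulting constant on the staircase. In \cite{FMN} the operator is a product of Cherednik operators, and its action is computed by expanding in non-symmetric Jack polynomials.

Our operator is built instead from $Q=\sum_i\partial_{\ta_i}$ and one of the two eigenoperators of $P_\La$. It sends $P_\La$ to a multiple of the ordinary Jack polynomial $P_{\La^*}$, so a single coefficient determines its action. The key observation is that the relevant coefficient of $P_\La$ is a product of $m$ linear forms in $\ta$, one for each circle. The multiple is therefore a determinant, which turns out to be a Vandermonde determinant. Its $\binom m2$ factors are the hook-lengths of the squares outside $\B\La$, and this explains why those squares are absent from $v_\La$.

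\subsection{Organization of the article}
Section~\ref{Sback} states the two known results used in the proof. Leading coefficients are computed in Section~\ref{Slead}, and Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{Seval}. Section~\ref{Snorm} recalls how the norm formula follows. The Appendix shows that the classical case $m=0$, which we quote as \cite{DLM} does, is also a consequence of Section~\ref{Slead}.

\section{Eigenoperators and the classical evaluation}\label{Sback}

Consider the operators
\begin{align}
D&=\frac\alpha2\sum_i x_i^2\partial_{x_i}^2+\sum_{i<j}\frac{x_ix_j}{x_i-x_j}\Bigl(\partial_{x_i}-\partial_{x_j}-\frac{\ta_i-\ta_j}{x_i-x_j}(\partial_{\ta_i}-\partial_{\ta_j})\Bigr),\label{D}\\
\Delta&=\alpha\sum_i x_i\partial_{x_i}\,\ta_i\partial_{\ta_i}+\sum_{i<j}\frac{x_i\ta_j+x_j\ta_i}{x_i-x_j}(\partial_{\ta_i}-\partial_{\ta_j}),\label{Delta}
\end{align}
where the indices run from $1$ to $N$. The Jack superpolynomials are their joint eigenfunctions \cite{DLM03}, \cite[Theorems 1 and 14, Lemma 15]{DLM07}:\footnote{In the notation of \cite{DLM07}, $\beta=1/\alpha$, $D=\frac\alpha2\mathcal H-\frac12(\alpha+N-1)n$ and $\Delta=\alpha\mathcal I+\binom m2$ in degree $(n|m)$. The order used there is implied by $\leq$, so the uniqueness statement of its Theorem~1 applies to the family \eqref{tri}.}
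\begin{equation}\label{eig}
DP_\La=\varepsilon_{\La^*}P_\La,\qquad \Delta P_\La=\Bigl(\sum_{s\in\La^\cd/\La^*}c(s)\Bigr)P_\La,\qquad\text{where }\ \varepsilon_\la=\sum_{s\in\la}c(s).
\end{equation}
In particular, both operators preserve $\R_N$. At $\alpha=0$, the eigenvalue $\varepsilon_\la$ equals $-b(\la)$, where $b(\la)=\sum_i(i-1)\la_i$. Recall that $\mu<\la$ implies $b(\mu)>b(\la)$, and thus $\varepsilon_\mu\neq\varepsilon_\la$.

The second result is Stanley's formula \cite{St}, \cite[VI (10.20)]{Mac}: if $\ell(\la)\leq N$, then
\begin{equation}\label{stanley}
P_\la(1^N)=[N]_\la/v_\la .
\end{equation}

\section{Leading coefficients of Jack superpolynomials}\label{Slead}

Throughout this section $\la=(\la_1,\ldots,\la_N)$ is a fixed partition, possibly with zero parts. For $1\leq i\leq N$ we set
\begin{equation}
c_i=c(i,\la_i+1)=\alpha\la_i-i+1,\qquad
\rho_i=\prod_{s\in\text{row $i$ of }\la}\frac{l_\la(s)+1+\alpha\,a_\la(s)}{l_\la(s)+1+\alpha\,(a_\la(s)+1)} .
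\end{equation}
Neither quantity depends on $N$.

\subsection{Reduction to the Grassmann algebra}
Let $W_\la\subset\R_N$ be the span of the $P_\La$ with $\La^*=\la$, of all fermionic degrees. Say that $f$ is bounded by $\la$ if, in each of its monomials, the exponents of $x$ rearrange to a partition $\mu\leq\la$. By \eqref{tri}, the elements of $\R_N$ bounded by $\la$ are the linear combinations of the $P_\Om$ with $\Om^*\leq\la$. Since $\varepsilon_\mu\neq\varepsilon_\la$ for $\mu<\la$, it follows that
\begin{equation}\label{W}
W_\la=\{f\in\R_N:\ f\text{ is bounded by }\la\text{ and }Df=\varepsilon_\la f\}.
\end{equation}
For $f\in W_\la$, let $L(f)$ be the coefficient of $x^\la$ in $f$. It is an element of the Grassmann algebra generated by $\ta_1,\ldots,\ta_N$. On this algebra we have the odd derivation $Q$ and the even derivation $\bar\Delta$ given by
\begin{equation}
Q=\sum_i\partial_{\ta_i},\qquad \bar\Delta=\sum_i\bigl(c_i\ta_i+\ta_{i+1}+\cdots+\ta_N\bigr)\partial_{\ta_i}.
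\end{equation}

\begin{lemma}\label{Lred}
The space $W_\la$ is stable under $Q$ and $\Delta$, and on it we have $LQ=QL$ and $L\Delta=\bar\Delta L$.
\end{lemma}

\begin{proof}
The operator $Q$ preserves symmetry and does not involve $x$. It commutes with $D$, because $Q(\ta_i-\ta_j)=0$. By \eqref{W} it therefore preserves $W_\la$, and $LQ=QL$ is clear. Stability under $\Delta$ follows from \eqref{eig}.

To compute $L(\Delta f)$, expand in the region $|x_1|\gg\cdots\gg|x_N|$:
\[
\frac{x_i\ta_j+x_j\ta_i}{x_i-x_j}=\ta_j+(\ta_i+\ta_j)\sum_{r\geq1}(x_j/x_i)^r\qquad(i<j).
\]
No monomial of $f$ is lexicographically greater than $x^\la$, and multiplication by $(x_j/x_i)^r$ strictly lowers a monomial in this order. The sum over $r$ thus contributes nothing to the coefficient of $x^\la$. Hence $L(\Delta f)$ is the image of $L(f)$ under
\[
\sum_i\alpha\la_i\,\ta_i\partial_{\ta_i}+\sum_{i<j}\ta_j(\partial_{\ta_i}-\partial_{\ta_j})=\bar\Delta.\qedhere
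\]
\end{proof}

\subsection{Factorization}
On linear forms in $\ta$, the operator $\bar\Delta$ is triangular with distinct diagonal entries $c_1,\ldots,c_N$. So there are unique linear forms
\begin{equation}
\eta_i=\ta_i+\sum_{j>i}u_{ij}\ta_j\qquad\text{such that}\qquad\bar\Delta\eta_i=c_i\eta_i .
\end{equation}
With $u_{ii}=1$, comparing coefficients of $\ta_j$ gives
\begin{equation}\label{rec}
(c_i-c_j)\,u_{ij}=u_{ii}+\cdots+u_{i,j-1}\qquad(j>i).
\end{equation}

\begin{proposition}\label{Pfact}
If $\La^*=\la$ and the circles of $\La$ lie in rows $i_1<\cdots<i_m\leq N$, then
\begin{equation}
L(P_\La)=\eta_{i_1}\cdots\eta_{i_m}.
\end{equation}
\end{proposition}

\begin{proof}
For $J=\{j_1<\cdots<j_m\}$, write $\ta_J=\ta_{j_1}\cdots\ta_{j_m}$ and $\eta_J=\eta_{j_1}\cdots\eta_{j_m}$, and call $j_1+\cdots+j_m$ the weight of $J$. Let $I=\{i_1,\ldots,i_m\}$.

Only the terms of \eqref{tri} with $\Om^*=\la$ contain $x^\la$. If such an $\Om$ has its circles in the rows of $J$, then the coefficient of $x^\la$ in $m_\Om$ is the ordered product, over $j\in J$, of the sums $\sum_{k:\,\la_k=\la_j}\ta_k$. A circle always lies in the highest row of $\la$ of a given length, so this product is $\ta_J$ plus terms of larger weight. If $\Om<\La$, then $b(\Om^\cd)>b(\La^\cd)$, which says that $J$ has larger weight than $I$. Therefore $L(P_\La)$ is $\ta_I$ plus terms of larger weight. Since the change of basis from $\ta$ to $\eta$ is unitriangular,
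\[
L(P_\La)=\eta_I+(\text{a combination of $\eta_J$ of larger weight}).
\]
As $\bar\Delta$ is a derivation, $\eta_J$ is an eigenvector with eigenvalue $\sum_{j\in J}c_j$. At $\alpha=0$ this eigenvalue is $m$ minus the weight of $J$. But by \eqref{eig} and Lemma~\ref{Lred}, $L(P_\La)$ is an eigenvector with eigenvalue $\sum_{i\in I}c_i$. So no $\eta_J$ of larger weight can occur.
\end{proof}

\subsection{Hook-lengths}
The next two lemmas bring in the hook-lengths.

\begin{lemma}\label{Lrow}
For $1\leq i\leq N$, we have $Q\eta_i=(N+c_i)\,\rho_i$.
\end{lemma}

\begin{proof}
By \eqref{rec}, adding $u_{ij}$ to $u_{ii}+\cdots+u_{i,j-1}$ multiplies that sum by $1+1/(c_i-c_j)$. Hence
\[
Q\eta_i=\sum_{j=i}^Nu_{ij}=\prod_{j=i+1}^N\frac{j-i+1+\alpha(\la_i-\la_j)}{j-i+\alpha(\la_i-\la_j)} .
\]
For $0\leq k\leq\la_i$, the indices $j>i$ with $\la_j=k$ are those with $\max(i,\la'_{k+1})<j\leq\la'_k$, where $\la'_0=N$. Their factors telescope to
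\[
\frac{\la'_k-i+1+\alpha(\la_i-k)}{\max(i,\la'_{k+1})-i+1+\alpha(\la_i-k)} .
\]
The numerator is $N+c_i$ for $k=0$, and it is $l_\la(s)+1+\alpha a_\la(s)$ with $s=(i,k)$ for $k>0$. The denominator is $1$ for $k=\la_i$, and it is $l_\la(s)+1+\alpha(a_\la(s)+1)$ with $s=(i,k+1)$ for $k<\la_i$. The lemma follows on taking the product over $k$.
\end{proof}

\begin{lemma}\label{Lhook}
If $\La^*=\la$ and $I$ is the set of fermionic rows of $\La$, then
\begin{equation}
\prod_{i\in I}\rho_i\prod_{\substack{i,j\in I\\ i<j}}(c_i-c_j)=\frac{v_\la}{v_\La}.
\end{equation}
\end{lemma}

\begin{proof}
A circle adds $1$ to the arm-length of each square in its row. Hence $\prod_{s\in\la}h_\La(s)=v_\la/\prod_{i\in I}\rho_i$. The squares outside $\B\La$ are the cells $s=(i,\la_j+1)$ with $i<j$ in $I$. For such a cell, $l_\la(s)=j-1-i$ and $a_{\La^\cd}(s)=\la_i-\la_j$, so that $h_\La(s)=c_i-c_j$. The same product therefore equals $v_\La\prod_{i<j}(c_i-c_j)$.
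\end{proof}

\section{Evaluation formulas}\label{Seval}

\subsection{A shift operator}
Define operators on $\R_N$ by\footnote{The action of $Q$ on the Jack superpolynomials was computed in \cite{DLMneg}, and odd operators weighted by powers of the $c_i$ appear as super-Yangian generators in \cite{GMT}. No result of these works is used here.}
\begin{equation}
Q_0=Q,\qquad Q_{k+1}=Q_k\Delta-\Delta Q_k,\qquad \Phi_m=Q_0Q_1\cdots Q_{m-1}.
\end{equation}
The operator $\Phi_m$ lowers the fermionic degree by $m$. The following lemma is the analogue for $\Phi_m$ of the argument of \cite[Sect.~3]{FMN}.

\begin{lemma}\label{Lshift}
For $m\leq N$ there is a constant $\kappa_{N,m}\in\mathbb Q(\alpha)$ such that
\begin{equation}
(\Phi_mf)(1^N)=\kappa_{N,m}\,E_{N,m}(f)
\end{equation}
for every $f\in\R_N$ of fermionic degree $m$.
\end{lemma}

\begin{proof}
Both $f\mapsto(\Phi_mf)(1^N)$ and $E_{N,m}$ are linear forms, so it suffices to show that the first vanishes whenever the second does.

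Let $\operatorname{ord}f$ be the least order of vanishing at $x=1^N$ of the coefficients of the $\ta_J$ in $f$. The operator $Q$ does not lower this order. Differentiation by $x_i$ lowers it by at most one. So does division by $x_i-x_j$, the order of vanishing being additive on products of rational functions. By \eqref{Delta}, $\Delta$ therefore lowers the order by at most one. Hence $Q_k$ lowers it by at most $k$, and $\Phi_m$ by at most $\binom m2$.

If $E_{N,m}(f)=0$, then $f_{1,\ldots,m}$ is $V_m$ times a polynomial that vanishes at $1^N$. By symmetry, $\operatorname{ord}f>\binom m2$. Thus $\Phi_mf$ vanishes at $1^N$.
\end{proof}

Define $\bar Q_k$ and $\bar\Phi_m$ in the same way, with $\bar\Delta$ in place of $\Delta$. Let $f\in W_\la$ have fermionic degree $m$. By Lemma~\ref{Lred}, $\Phi_mf$ is an element of $W_\la$ of fermionic degree $0$, hence a multiple of $P_\la$, and its coefficient of $x^\la$ is the scalar $\bar\Phi_mL(f)$. Lemma~\ref{Lshift} and \eqref{stanley} now give
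\begin{equation}\label{master}
\kappa_{N,m}\,E_{N,m}(f)=\frac{[N]_\la}{v_\la}\;\bar\Phi_mL(f).
\end{equation}

The right-hand side is easy to compute. The commutator of an odd derivation with an even one is an odd derivation, so each $\bar Q_k$ is an odd derivation. Since $\bar\Delta\eta_i=c_i\eta_i$ and $\bar\Delta$ kills constants, Lemma~\ref{Lrow} yields
\begin{equation}\label{Qk}
\bar Q_k\eta_i=c_i^{\,k}\,(N+c_i)\,\rho_i .
\end{equation}
Finally, for odd derivations $d_1,\ldots,d_m$ that send linear forms to scalars, the Leibniz rule gives
\begin{equation}\label{det}
d_m\cdots d_1(\eta_{i_1}\cdots\eta_{i_m})=\det\bigl(d_a\eta_{i_b}\bigr)_{1\leq a,b\leq m}.
\end{equation}

\subsection{First evaluation formula}
In both proofs below, $\la=\La^*$ and $I=\{i_1<\cdots<i_m\}$ is the set of fermionic rows of $\La$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Use Proposition~\ref{Pfact}, then \eqref{det} with $d_a=\bar Q_{m-a}$, then \eqref{Qk}. The determinant is of Vandermonde type, and Lemma~\ref{Lhook} gives
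\[
\bar\Phi_mL(P_\La)=\det\bigl(c_{i_b}^{\,m-a}\bigr)\prod_{i\in I}(N+c_i)\rho_i=\frac{v_\la}{v_\La}\prod_{i\in I}(N+c_i).
\]
The last product is $[N]_{\La^\cd/\La^*}$. Thus \eqref{master} becomes
\begin{equation}\label{almost}
\kappa_{N,m}\,E_{N,m}(P_\La)=[N]_{\La^\cd}/v_\La .
\end{equation}
To find the constant, take $\La^\cd=\delta_{m+1}$ and $\La^*=\delta_m$. This is the only superpartition of its degree, so $P_\La=m_\La$. Its coefficient of $\ta_1\cdots\ta_m$ is $V_m$, so $E_{N,m}(P_\La)=1$. All its rows and columns are fermionic, so $v_\La=1$. Therefore
\begin{equation}\label{kappa}
\kappa_{N,m}=[N]_{\delta_{m+1}},
\end{equation}
which is nonzero because $m\leq N$. Dividing \eqref{almost} by \eqref{kappa} proves the theorem.
\end{proof}

As an illustration, take $\La=(2,0;\,)$, for which $\la=(2)$ and $I=\{1,2\}$. Here $c_1=2\alpha$, $c_2=-1$, and
\[
\eta_1=\ta_1+\frac{\ta_2+\cdots+\ta_N}{1+2\alpha},\qquad \eta_2=\ta_2+\cdots+\ta_N .
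\]
We find $\bar\Phi_2(\eta_1\eta_2)=(c_1-c_2)(Q\eta_1)(Q\eta_2)=(N+2\alpha)(N-1)$. Since $P_{(2)}(1^N)=N(N+\alpha)/(1+\alpha)$ and $\kappa_{N,2}=N(N+\alpha)(N-1)$, the evaluation is $(N+2\alpha)/(1+\alpha)$. This agrees with the expansion $P_{(2,0;)}=m_{(2,0;)}+m_{(1,0;1)}/(1+\alpha)$.

\subsection{Second evaluation formula}
The same determinant appears, with $\partial_{\ta_N}$ as one of the derivations.

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose first that $\la_N>0$. Every $\mu\leq\la$ with at most $N$ parts then has $\mu_N>0$, so $x_N$ divides $P_\La$ and $F_\La=0$. The claimed value is also $0$, because the cell $(N,1)$ lies in $\La^*/\delta_m$ and $N-1+c(N,1)=0$.

Now let $\la_N=0$, and mark with a superscript $-$ the objects attached to $\la$ in $N-1$ variables. Each term of $D-D^-$ carries a factor $x_N$, and $D^-$ commutes with $\partial_{\ta_N}$. Hence $D^-F_\La=\varepsilon_\la F_\La$. As $F_\La$ is symmetric and bounded by $\la$, it lies in $W_\la^-$ by \eqref{W}. By Proposition~\ref{Pfact},
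\[
L^-(F_\La)=(-1)^{m-1}\partial_{\ta_N}(\eta_{i_1}\cdots\eta_{i_m}).
\]
Extend the odd derivations $\bar Q_k^-$ by $\bar Q_k^-\ta_N=0$, so that they anticommute with $\partial_{\ta_N}$. We claim that for all $i\leq N$,
\begin{equation}\label{minus}
\partial_{\ta_N}\eta_i=\rho_i,\qquad \bar Q_k^-\eta_i=c_i^{\,k}\,(N-1+c_i)\,\rho_i .
\end{equation}
Indeed, for $i<N$ the recursion \eqref{rec} shows that $\eta_i=\eta_i^-+u_{iN}\ta_N$. The second identity is then \eqref{Qk} in $N-1$ variables, and Lemma~\ref{Lrow} gives $u_{iN}=Q\eta_i-Q^-\eta_i^-=\rho_i$. For $i=N$, we have $\eta_N=\ta_N$, $\rho_N=1$ and $N-1+c_N=0$.

By \eqref{det} and \eqref{minus},
\[
\bar\Phi_{m-1}^-L^-(F_\La)=\partial_{\ta_N}\bar Q_0^-\cdots\bar Q_{m-2}^-(\eta_{i_1}\cdots\eta_{i_m})=\det\bigl(g_a(c_{i_b})\bigr)\prod_{i\in I}\rho_i ,
\]
where $g_m(z)=1$ and $g_a(z)=z^{m-1-a}(N-1+z)$ for $a<m$. Each $g_a$ is monic of degree $m-a$, so the determinant is again the product of the $c_i-c_j$ over $i<j$ in $I$. By Lemma~\ref{Lhook}, the whole expression equals $v_\la/v_\La$. Equations \eqref{master} and \eqref{kappa} in $N-1$ variables now give
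\[
[N-1]_{\delta_m}\,E_{N-1,m-1}(F_\La)=[N-1]_\la/v_\La.\qedhere
\]
\end{proof}

In the example above, $F_{(2,0;)}=m_{(2;)}+m_{(1;1)}/(1+\alpha)$. Its evaluation is $1+(N-2)/(1+\alpha)=(N-1+\alpha)/(1+\alpha)$, as predicted.

\section{Normalization of the Jack superpolynomials}\label{Snorm}

For completeness, we recall how the norm formula of \cite{LLN,DLM} follows from Theorem~\ref{T1}. Let $\La$ have degree $(n|m)$, and set $k=n-\binom m2=|\B\La|$ and $\La_{\min}=(\delta_m;1^k)$.

\begin{corollary}
The coefficient of $m_{\La_{\min}}$ in $P_\La$ is $k!/v_\La$, and
\begin{equation}
\LL P_\La\,|\,P_\La\RR=\alpha^m\prod_{s\in\B\La}\frac{l_{\La^\cd}(s)+\alpha(a_{\La^*}(s)+1)}{l_{\La^*}(s)+1+\alpha\,a_{\La^\cd}(s)} .
\end{equation}
\end{corollary}

\begin{proof}
For $\Om$ of degree $(n|m)$, the evaluation $E_{N,m}(m_\Om)$ is $m_{\Om^s}(1^{N-m})$ times a constant independent of $N$. It is thus a polynomial in $N$ of degree $\ell(\Om^s)$. This degree is less than $k$ unless $\Om=\La_{\min}$, in which case the evaluation is $\binom{N-m}{k}$. Comparing coefficients of $N^k$ in Theorem~\ref{T1} gives the first claim.

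By \cite[Prop.~31]{DLM07}, if the coefficient in question is written $k!/v_\La(\alpha)$, then $\LL P_\La|P_\La\RR=\alpha^{m+k}v_{\La'}(1/\alpha)/v_\La(\alpha)$, where $\La'$ is the transposed superpartition. Transposition exchanges arms and legs, so $\alpha^kv_{\La'}(1/\alpha)$ is the product of the numerators above.
\end{proof}

\appendix

\section{The classical evaluation formula}

Section~\ref{Slead} does not use \eqref{stanley}, and we show here that it implies \eqref{stanley}. Let $\mu$ be a nonempty partition with $\ell(\mu)\leq N$, and let $r$ be its number of rows of length $\mu_1$. Let $\la$ be $\mu$ with the cell $(r,\mu_1)$ removed, and let $\La^\cd=\mu$, $\La^*=\la$.

As in \cite[App.~A]{DLM}, consider $d=\sum_i\ta_i\partial_{x_i}$ and $d^\perp=\sum_ix_i\partial_{\ta_i}$ in infinitely many variables. For ordinary symmetric functions $f$ and $g$, we have $df=\sum_{k\geq1} k\,\tilde p_{k-1}\partial_{p_k}f$ and $d^\perp(\tilde p_{k-1}g)=p_kg$. Since multiplication by $p_k$ is adjoint to $\alpha k\,\partial_{p_k}$, the operators $d$ and $d^\perp$ are adjoint between fermionic degrees $0$ and $1$.

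For $\Om$ of fermionic degree $1$, $d^\perp m_\Om$ is a multiple of $m_{\Om^\cd}$, and $d^\perp m_\La=r\,m_\mu$. The only $\Om\leq\La$ with $\Om^\cd=\mu$ is $\La$ itself, since removing a lower corner of $\mu$ would give $\Om^*>\la$. By \eqref{tri}, $d^\perp P_\La-rP_\mu$ is therefore a combination of the $P_\nu$ with $\nu<\mu$. For such a $\nu$, the function $dP_\nu$ involves only the $m_\Om$, and hence only the $P_\Om$, with $\Om^\cd\leq\nu$. So $\LL d^\perp P_\La|P_\nu\RR=\LL P_\La|dP_\nu\RR=0$, and we conclude that $d^\perp P_\La=rP_\mu$.

Now restrict to $N$ variables. By Lemma~\ref{Lred}, Proposition~\ref{Pfact} and Lemma~\ref{Lrow}, we have $QP_\La=(N+c_r)\rho_rP_\la$. At $x=1^N$ the operators $d^\perp$ and $Q$ agree, whence
\[
r\,P_\mu(1^N)=(N+c_r)\,\rho_r\,P_\la(1^N).
\]
Adding the cell $(r,\mu_1)$ to $\la$ divides the product of the hook-lengths of the old cells of row $r$ by $\rho_r$. It also changes the product for column $\mu_1$ from $(r-1)!$ to $r!$. Thus $v_\mu=r\,v_\la/\rho_r$. Since $[N]_\mu=(N+c_r)[N]_\la$, formula \eqref{stanley} follows by induction on $|\mu|$.

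\end{document}
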